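\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FN}{\mathbb{F}_n}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{The mapping torus group of a free group automorphism is relatively
hyperbolic: a direct proof from the invariant $\R$-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the mapping torus group of any automorphism of a
free group of finite rank is weakly hyperbolic relative to the maximal
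subgroups of polynomial growth, and strongly hyperbolic relative to their
mapping tori. If the automorphism grows exponentially, the group acts by
homotheties on an $\R$-tree. We show that the branch points of this tree are
the vertices of a fine hyperbolic graph, and conclude by induction on the
rank. The proof needs neither a flaring estimate nor a combination theorem
of Bestvina--Feighn type.
\end{abstract}

\section{Introduction}

Let $\alpha$ be an automorphism of the free group $\FN$ of rank $n\geq 2$,
and let
$$G=\FN\rtimes_\alpha\Z=\langle\, \FN,t \mid twt^{-1}=\alpha(w)
\text{ for } w\in\FN \,\rangle$$
be its mapping torus group. A subgroup of $\FN$ has \emph{polynomial growth}
if, for each of its elements $w$, the cyclically reduced length of
$\alpha^k(w)$ is bounded by a polynomial in $k\geq 1$. The maximal
non-trivial subgroups of polynomial growth fall into finitely many conjugacy
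classes, and a system of representatives is called the \emph{characteristic
family} $\mathcal H(\alpha)$. Each of its members $H$ has a mapping torus
$H^\alpha\cong H\rtimes\Z$ inside $G$. Keeping one $H^\alpha$ from each
conjugacy class in $G$ gives a family $\mathcal H_\alpha$ (see
\S\ref{s:poly}). This paper contains a new proof of the main theorem of
Gautero and Lustig \cite{GL}.

\begin{theorem}\label{main}
For every $\alpha\in\Aut(\FN)$, the group $G=\FN\rtimes_\alpha\Z$ is
\begin{enumerate}
\item[(1)] weakly hyperbolic relative to $\mathcal H(\alpha)$, and
\item[(2)] strongly hyperbolic relative to $\mathcal H_\alpha$.
\end{enumerate}
\end{theorem}

The weak notion asks for a hyperbolic coned-off Cayley graph, and the strong
one asks that this graph also be fine (see \S\ref{s:rel}). In \cite{GL} the
theorem is used to show that $G$ has Rapid Decay, and to reduce the quadratic
isoperimetric inequality for $G$ to the case of polynomial growth.

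\medskip

When $\mathcal H(\alpha)$ is empty, the theorem is due to Bestvina--Feighn
\cite{BF} and Brinkmann \cite{Br}. The general case has been approached in
three ways. Gautero and Lustig use $\beta$-train tracks, whose construction
is sketched in an appendix to \cite{GL}. Ghosh \cite{Gh} uses completely
split train tracks and weak attraction theory. Dahmani and Li \cite{DL},
whose tools are the most elementary, use train tracks for free products and
coned-off trees. Dahmani and Krishna \cite{DK} have since extended the result
to torsion-free hyperbolic groups. The three approaches share one plan. A
study of cancellation in iterated paths shows that relative lengths are
uniformly stretched by $\alpha^N$ or by $\alpha^{-N}$, and this
\emph{flaring} estimate is fed into a relative version \cite{Ga,MR} of the
combination theorem of \cite{BF}.

\medskip

Our proof omits both steps. Its starting point is the $\R$-tree $T$ which
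serves in \cite{GL,Le} to construct the family $\mathcal H(\alpha)$. The group
$\FN$ acts on $T$ by isometries with trivial arc stabilizers, and $t$ acts as
an expanding homothety. We quote the existence of $T$ \cite{GJLL,Le} and the
index inequality of Gaboriau and Levitt \cite{GaL}. The construction of $T$
uses a relative train track map, but we never look inside that construction.
Everything else that we quote is a general fact about hyperbolicity.

We join branch points of $T$ by finitely many $G$-orbits of edges, to form the
\emph{chord graph} $X$. By Lebesgue's covering lemma, every short subarc of a
segment of $T$ can be assigned a vertex of $X$, its \emph{anchor}. We prove
(\S\S\ref{s:chords}--\ref{s:hyp}) that
\begin{enumerate}
\item[(1)] the graph $X$ is fine, and
\item[(2)] the anchors met along the segments of $T$ trace out paths in $X$
which form thin triangles.
\end{enumerate}
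This gives the following statement, from which Theorem \ref{main} is derived
in \S\ref{s:proof}.

\begin{proposition}\label{step}
Suppose that $\FN$ does not have polynomial growth, and let $T$ be a tree as
in Theorem \ref{tree}. Then $G$ is strongly hyperbolic relative to the
$G$-stabilizers of the branch points of $T$, one point being taken from each
$G$-orbit.
\end{proposition}

Several ideas are borrowed. The descent through point stabilizers is that of
\cite{GL,Le}, and Dahmani and Li \cite{DL} also assemble their peripheral
structure by induction. The graph $X$ is modelled on the saddle connections
which form the edges of the veering triangulation of a pseudo-Anosov mapping
torus \cite{Ag,Gu}. Dowdall, Durham, Leininger and Sisto \cite{DDLS} have
proved hyperbolicity by guessing geodesics along saddle connections, for
spaces on which extensions of Veech groups act.

\section{Relative hyperbolicity}\label{s:rel}

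In this section $G$ is any group with a finite generating set $S$, and
$\mathcal P=(P_1,\dots,P_q)$ is a family of finitely generated subgroups. A
\emph{circuit} in a graph is an embedded loop. A graph is \emph{fine} if each
edge lies in only finitely many circuits of each length.

\begin{definition}
The \emph{coned-off Cayley graph} $\widehat\Gamma$ consists of the Cayley
graph $\Gamma_S(G)$ and, for each coset $gP_j$, a new vertex joined to all
elements of that coset. The group $G$ is \emph{weakly hyperbolic} relative to
$\mathcal P$ if $\widehat\Gamma$ is hyperbolic, and \emph{strongly
hyperbolic} relative to $\mathcal P$ if $\widehat\Gamma$ is hyperbolic and
fine. The family may be empty, and then both notions mean that $G$ is word
hyperbolic.
\end{definition}

We use two standard facts about groups and two about graphs. The first is the
equivalence of the above definition with Bowditch's.

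\begin{theorem}\label{groups}
{\rm (a) (\cite{Bo1}, see also \cite{Hr})} Let $G$ act on a connected, fine,
hyperbolic graph with finitely many orbits of edges, finite edge stabilizers,
and infinite, finitely generated vertex stabilizers. Then $G$ is strongly
hyperbolic relative to the stabilizers of a set of orbit representatives of
the vertices.

\smallskip\noindent
{\rm (b) (\cite[Corollary 1.14]{DS}, \cite[Theorem 2.40]{Os})} If $G$ is
strongly hyperbolic relative to $\mathcal P$, and each $P_j$ is strongly
hyperbolic relative to a possibly empty family $\mathcal Q_j$, then $G$ is
strongly hyperbolic relative to $\mathcal Q_1\cup\dots\cup\mathcal Q_q$.
\end{theorem}

\begin{theorem}\label{graphs}
Let $X$ be a connected graph.

\smallskip\noindent
{\rm (a) (Guessing geodesics \cite{MS}, \cite[Proposition 3.1]{Bo2})} Suppose
that there are $h\geq0$ and, for all vertices $x,y$, a connected subgraph
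$\mathcal L(x,y)$ containing $x$ and $y$, with two properties. The diameter
of $\mathcal L(x,y)$ in $X$ is at most $h$ if $x,y$ are equal or adjacent.
For all vertices $x,y,u$, the subgraph $\mathcal L(x,y)$ lies in the
$h$-neighborhood of $\mathcal L(x,u)\cup\mathcal L(u,y)$. Then $X$ is
hyperbolic.

\smallskip\noindent
{\rm (b) (Linear isoperimetric inequality, see \cite[\S2]{AHO})} The graph
$X$ is hyperbolic if and only if there is $C$ such that every loop of length
$\ell$ is, as an integral $1$-cycle, a sum of at most $C\ell$ loops of length
at most $C$.
\end{theorem}

The next lemma will let us deduce part (1) of Theorem \ref{main} from part
(2). It is a special case of results on induced actions
\cite{AHO}, \cite[\S5]{ABO}. We include the short proof.

\begin{lemma}\label{induced}
Let $G$ be strongly hyperbolic relative to $\mathcal P$. For each $j$, let
$Y_j$ be a possibly infinite generating set of $P_j$ such that
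$\Gamma_{Y_j}(P_j)$ is hyperbolic. Then the Cayley graph $\Gamma$ of $G$ with
respect to $S\sqcup Y_1\sqcup\dots\sqcup Y_q$ is hyperbolic.
\end{lemma}

\begin{proof}
Each coset $gP_j$ carries a copy of $\Gamma_{Y_j}(P_j)$ in $\Gamma$, and
these copies have no edges in common. Let $\pi:\Gamma\to\widehat\Gamma$ be
the identity on $\Gamma_S(G)$ and send each edge of a copy to the path of two
edges through the corresponding cone vertex. A $1$-chain killed by $\pi$ is a
sum of cycles in the copies. Every circuit of $\widehat\Gamma$ is, as a
cycle, the image of a loop of $\Gamma$.

Let $c$ be a loop of length $\ell$ in $\Gamma$. As $\widehat\Gamma$ is
hyperbolic, $\pi(c)$ is a sum of $O(\ell)$ circuits of bounded length. By
fineness such circuits form finitely many $G$-orbits, so they are images of
loops $c_i$ of bounded length. The cycle $c-\sum c_i$ is killed by $\pi$ and
has $O(\ell)$ edges, counted with multiplicity. Hence it is a sum of loops in
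the copies, of total length $O(\ell)$. The copies are uniformly hyperbolic,
so it is a sum of $O(\ell)$ loops of bounded length. Now apply Theorem
\ref{graphs}(b).
\end{proof}

\section{Polynomial growth subgroups and the invariant tree}\label{s:poly}

From now on $F=\FN$ and $G=F\rtimes_\alpha\Z$. Let $\mathcal M(\alpha)$ be
the set of all maximal non-trivial subgroups of $F$ of polynomial growth. It
is invariant under conjugation by $G$. Its members are finitely generated,
are their own normalizers in $F$, and form finitely many $F$-conjugacy
classes \cite[Proposition 1.4]{Le}. These facts also follow by induction from
formula \eqref{recursion} below, which is the recursion by which
$\mathcal H(\alpha)$ is constructed in \cite[\S3]{GL}.

For $H\in\mathcal M(\alpha)$, take the least $m\geq1$ such that
$\alpha^m(H)=hHh^{-1}$ for some $h\in F$. The mapping torus of $H$ is
$H^\alpha=H\rtimes\langle h^{-1}t^m\rangle$. Since $N_F(H)=H$, it equals the
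normalizer $N_G(H)$. As $H^\alpha\cap F=H$, the family $\mathcal H_\alpha$
consists of the groups $N_G(H)$, where $H$ runs through representatives of
the $G$-conjugacy classes in $\mathcal M(\alpha)$.

\medskip

Let $T$ be an $\R$-tree. An \emph{arc} is a segment $J=[x,y]$ with $x\neq y$,
and its length is written $|J|$ or $|xy|$. A \emph{direction} at $x$ is a
component of $T\smallsetminus\{x\}$, and $x$ is a \emph{branch point} if it
has at least three directions. We write $\|w\|_T$ for the translation length
of an isometry $w$.

\begin{theorem}[{\cite[\S2]{GJLL}, \cite[\S1]{Le}}]\label{tree}
Suppose that $F$ does not have polynomial growth. Then $F$ has a minimal
isometric action on an $\R$-tree $T$, with no global fixed point and with
trivial arc stabilizers, for which there is a bijection $f:T\to T$ that
multiplies distances by some $\lambda>1$ and satisfies
$f(wx)=\alpha(w)f(x)$ for all $w\in F$, $x\in T$.
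\end{theorem}

In \cite{Le} the last condition is written as
$\|\alpha(w)\|_T=\lambda\|w\|_T$, which is equivalent by \cite{CM}.

\begin{theorem}[{\cite[Theorem III.2]{GaL}}]\label{index}
For such an action, let $F_x$ be the stabilizer of $x\in T$ and $v(x)$ the
number of $F_x$-orbits of directions at $x$. Then
$$\sum_{x\in T/F}\bigl(2\rk F_x+v(x)-2\bigr)\ \leq\ 2n-2 .$$
\end{theorem}

We fix such a tree until the end of \S\ref{s:hyp}, and extend the action to
$G$ by letting $t$ act as $f$. Let $V$ be the set of branch points. It is not
empty, because $F$ does not embed in the isometry group of a line. An $F$-set
is called \emph{$F$-finite} if it has finitely many orbits. We record three
properties.

\begin{enumerate}
\item[(T1)] \emph{$F$ acts freely on directions.} Indeed, an element which
fixes $x$ and a direction at $x$ fixes an arc. In particular $F_x\neq1$
implies $x\in V$.

\item[(T2)] \emph{The set $V$ and the set of directions at points of $V$ are
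$F$-finite, and $\rk F_b<n$ for all $b\in V$.} Indeed, the terms in Theorem
\ref{index} are non-negative by minimality, they are positive on $V$, and
$v(b)\geq1$.

\item[(T3)] \emph{The stabilizer in $G$ of $b\in V$ is
$G_b=F_b\rtimes\langle s_b\rangle$, where $s_b\in Ft^m$ for some $m\geq1$.}
Indeed, $t$ permutes the finite set $V/F$.
\end{enumerate}

\section{Chords and stars}\label{s:chords}

The proof of Proposition \ref{step} rests on the two lemmas of this section.
The first is a form of the usual commutator argument for actions on
$\R$-trees with small arc stabilizers.

\begin{lemma}\label{overlap}
Let $E$ be an $F$-finite set of arcs, let $J$ be an arc, and let
$\varepsilon>0$. Then only finitely many $e\in E$ satisfy
$|e\cap J|\geq\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are $e\in E$ and distinct $g_1,g_2,\ldots\in F$ with
$|g_ie\cap J|\geq\varepsilon$. Cut $e$ into finitely many arcs of length at
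most $\varepsilon/2$. After passing to a subsequence, all $g_i$ map the same
piece $A$ into $J$, with the same orientation. In arc length coordinates,
$g_i(s)=s+c_i$ for $s\in A=[0,a]$. The $c_i$ are distinct, as arc stabilizers
are trivial. We may assume that they converge to some $c$ and that
$|c_i-c|<a/100$.

The element $h_i=g_{i+1}g_i^{-1}$ shifts the arc $g_iA$ along $J$ by
$c_{i+1}-c_i$. So $\|h_i\|_T=|c_{i+1}-c_i|$, which is positive and tends to
$0$. The elements $h_ih_j$ and $h_jh_i$ agree on the middle third of
$[c,c+a]$, hence are equal. Since $F$ is free, all $h_i$ are therefore powers
of one element $h$. But then $\|h_i\|_T\geq\|h\|_T>0$ for all $i$, a
contradiction.
\end{proof}

A \emph{chord} is an arc with both endpoints in $V$. We regard any set of
chords as the edge set of a simplicial graph with vertex set $V$. Choose an
$F$-finite set $E_0$ of chords such that
\begin{enumerate}
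\item[(i)] the graph $(V,E_0)$ is connected, and
\item[(ii)] for every $b\in V$ and every direction at $b$, some chord
$[b,c]\in E_0$ starts in that direction.
\end{enumerate}
Condition (i) can be met because $F$ is finitely generated and $V$ is
$F$-finite. It makes the union of the chords in $E_0$ an invariant subtree,
so these chords cover $T$. In particular every direction contains a point of
$V$, and by (T2) we can meet (ii) by adding finitely many orbits.

\begin{definition}
For $k\in\Z$ put $E_k=t^kE_0$, and let $d_k$ be the path metric of the graph
$(V,E_k)$. The \emph{$k$-star} of $b\in V$ is the union $\St_k(b)\subset T$
of all chords in $E_k$ with endpoint $b$. The \emph{chord graph} $X$ has
vertex set $V$ and edge set $\bigcup_{k\in\Z}E_k$. Its path metric is denoted
by $d$. In all these graphs the edges have length $1$.
\end{definition}

Each $E_k$ is $F$-finite, and $d\leq d_k$. An element $g\in Ft^j$ multiplies
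lengths in $T$ by $\lambda^j$, and sends $E_k$ to $E_{k+j}$ and $\St_k(b)$ to
$\St_{k+j}(gb)$. Thus $G$ acts on $X$ with finitely many orbits of edges.

\begin{lemma}\label{lebesgue}
For every integer $R\geq1$ there is $\delta(R)>0$ with the following
property. If $[x,y]$ is a chord with $d_k(x,y)\leq R$, then every arc
$J\subset[x,y]$ with $|J|\leq\delta(R)\lambda^k$ lies in a $k$-star. If
moreover $x\in J$, then $J\subset\St_k(x)$.
\end{lemma}

\begin{proof}
By equivariance we may take $k=0$. We first find an $F$-finite set $E$ of
chords, depending only on $R$, such that $[x,y]$ can be subdivided into
members of $E$.

Start with $E=E_0$ and with a path of at most $R$ chords from $x$ to $y$. If
two consecutive chords $[a,b]$, $[b,c]$ leave $b$ in the same direction,
replace them by $[a,c]$, or delete them if $a=c$. By (T1), only finitely many
members of $E$ start in a given direction. So such pairs form finitely many
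orbits, and $E$ stays $F$-finite when we add to it all chords $[a,c]$ that
can arise in this way. Each replacement shortens the path, so $R$ such
enlargements of $E$ suffice. When no replacement is possible, the path does
not backtrack in $T$ and is a subdivision of $[x,y]$.

Next, every point $z$ of a chord $e$ has a neighborhood in $e$ which lies in
a $0$-star. If $z\in V$, then $\St_0(z)$ will do, by (ii). If $z\notin V$,
then $z$ is interior to a chord of $E_0$, and this chord contains a
neighborhood of $z$ in $e$ because $z$ has only two directions.

By Lebesgue's covering lemma and the $F$-finiteness of $E$, there is thus
$\delta>0$ such that for every $e=[b,c]\in E$ the following hold:
$\delta<|e|$, every subarc of $e$ of length at most $\delta$ lies in a
$0$-star, and the two end segments of $e$ of length $\delta$ lie in
$\St_0(b)$ and $\St_0(c)$ respectively. Let $J\subset[x,y]$ have length at
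most $\delta$. If $J$ contains a point $b$ of the subdivision, possibly $x$
or $y$, then $J\subset\St_0(b)$. Otherwise $J$ lies in a single member of
$E$, and hence in a $0$-star.
\end{proof}

\begin{convention}\label{scale}
As $E_1$ is $F$-finite, there is an integer $L\geq1$ with $d_0\leq Ld_1$, and
hence $d_{k-1}\leq Ld_k$ for all $k$. We rescale the metric of $T$ so that we
can take $\delta(2L)=1$.
\end{convention}

\section{Anchored arcs}\label{s:anchors}

\begin{definition}
The \emph{level} of an arc $J\subset T$ is the integer $k$ with
$\lambda^{k-1}<|J|\leq\lambda^k$. An \emph{anchor} of $J$ is a point $b\in V$
such that $J\subset\St_k(b)$, where $k$ is the level of $J$. An arc which has
an anchor is \emph{anchored}.
\end{definition}

An anchor need not lie on the arc. If $b$ is an anchor of $J$ and $g\in G$,
then $gb$ is an anchor of $gJ$. We will use twice the following property of
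trees.
\begin{enumerate}
\item[$(*)$] An arc from a point of a chord $e$ to a point of a chord $e'$ is
contained in an arc from an endpoint of $e$ to an endpoint of $e'$.
\end{enumerate}

\begin{lemma}\label{descent}
{\rm (a)} An arc of length at most $\lambda^k$ which lies in a $k$-star is
anchored. In particular, every subarc of an anchored arc is anchored.

\smallskip\noindent
{\rm (b)} All sufficiently short subarcs of a given chord $[x,y]$ are
anchored, and those which contain $x$ have $x$ as an anchor.
\end{lemma}

\begin{proof}
Let $J\subset\St_k(b)$ with $|J|\leq\lambda^k$. If $J$ has level $k$, then
$b$ is an anchor. Otherwise $|J|\leq\lambda^{k-1}$. By $(*)$, the arc $J$
lies in a chord $[p,q]$ with $d_k(p,q)\leq2$, so that $d_{k-1}(p,q)\leq2L$.
By Lemma \ref{lebesgue} and Convention \ref{scale}, $J$ lies in a
$(k-1)$-star. Repeating this until the level of $J$ is reached proves (a).

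If $b$ is an endpoint of $J$, we can take $p=b$ at each step and obtain
$J\subset\St_{k-1}(b)$. So in this case $b$ is an anchor of $J$. Part (b) now
follows from Lemma \ref{lebesgue} with $k=0$ and $R=d_0(x,y)$.
\end{proof}

Nested arcs of comparable length have anchors which are close in $X$:

\begin{lemma}\label{close}
For every $M\geq1$ there is an integer $D(M)\geq1$ with the following
property. Let $J'\subset J$ be arcs with $|J|\leq M|J'|$, let $b',b$ be
anchors of $J',J$ respectively, and let $k$ be the level of $J$. Then
$$d(b,b')\leq d_k(b,b')\leq D(M).$$
\end{lemma}

\begin{proof}
We may take $k=0$. Then $1/(\lambda M)<|J'|\leq1$, which leaves finitely many
values for the level $k'$ of $J'$. An arc in a star is covered by two of the
chords which form the star. Since $J'\subset\St_0(b)\cap\St_{k'}(b')$, there
are therefore $e\in E_0$ with endpoint $b$ and $e'\in E_{k'}$ with endpoint
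$b'$ such that
$$|e\cap e'|\geq|J'|/4>1/(4\lambda M).$$
By Lemma \ref{overlap}, such pairs $(e,e')$ form finitely many $F$-orbits.
Hence $d_0(b,b')$ is bounded.
\end{proof}

A \emph{tripod} is a union of three arcs, its \emph{legs}, which leave a
common endpoint in three different directions. A union of two legs is a
\emph{side}.

\begin{lemma}\label{tripod}
There is $\theta\in(0,1]$ such that, if a tripod with legs of length $r$ has
two anchored sides, then every arc of length at most $2\theta r$ in the
tripod is anchored.
\end{lemma}

\begin{proof}
Put $R=2D(2)+2$ and $\theta=\min\{1,\delta(R)\}$. The two sides have the same
level $k$, and $2r\leq\lambda^k$. Let $b,b'$ be anchors of these sides. Their
common leg is anchored, so Lemma \ref{close} gives $d_k(b,b')\leq2D(2)$. The
tripod lies in $\St_k(b)\cup\St_k(b')$. By $(*)$, any arc $J$ in the tripod
thus lies in a chord $[p,q]$ with $d_k(p,q)\leq R$. If
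$|J|\leq2\theta r\leq\theta\lambda^k$, then $J$ lies in a $k$-star by Lemma
\ref{lebesgue}, and is anchored by Lemma \ref{descent}(a).
\end{proof}

\section{The chord graph is fine and hyperbolic}\label{s:hyp}

\begin{proposition}\label{fine}
The group $G$ acts freely on the edges of $X$, and $X$ is fine.
\end{proposition}

\begin{proof}
An element $g\in G$ which preserves a chord preserves its length, so
$g\in F$. Then $g^2$ fixes the chord pointwise, whence $g^2=1$ and $g=1$. It
follows that an edge lies in at most $\ell$ members of any $G$-orbit of
circuits of length $\ell$. It remains to show that there are finitely many
such orbits.

Put $E^-=\bigcup_{k\leq0}E_k$. For each $\varepsilon>0$, only finitely many
of these $E_k$ contain a chord of length at least $\varepsilon$. So the
conclusion of Lemma \ref{overlap} holds for $E^-$. Every circuit has a
$G$-translate with all edges in $E^-$ and with one edge in a fixed finite set
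of representatives of $E_0/F$. We count the circuits of length $\ell$ of this
kind by finding their edges one at a time.

There are finitely many choices for the first edge. Suppose that some edges,
but not all, have been found. As the circuit is embedded, a maximal subpath
of missing edges joins two \emph{distinct} endpoints $a,b$ of edges already
found. The chords of this subpath cover the arc $[a,b]$ of $T$, so one of
them meets $[a,b]$ in an arc of length at least $|ab|/\ell$. There are
finitely many pairs $a,b$, and for each of them finitely many such chords in
$E^-$. Hence each of the $\ell$ steps offers finitely many choices.
\end{proof}

We now guess the geodesics of $X$. Let $I=[x,y]$ be a chord. For $z\in I$ and
$0<r\leq\min\{|xz|,|zy|\}$, let $I(z,r)$ be the subarc of $I$ with midpoint
$z$ and length $2r$. For $z$ in the interior of $I$, put
$$\rho_I(z)=\sup\{\,r : I(z,r)\text{ is defined and anchored}\,\},$$
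and put $\rho_I(x)=\rho_I(y)=0$. By Lemma \ref{descent}, the function
$\rho_I$ is positive in the interior of $I$, the arc $I(z,r)$ is anchored
whenever $0<r<\rho_I(z)$, and $\rho_I$ is $1$-Lipschitz.

\begin{definition}
For $z$ in the interior of $I=[x,y]$, let $\Pi_I(z)$ be the set of anchors of
the arc $I(z,\rho_I(z)/2)$. Put $\Pi_I(x)=\{x\}$, $\Pi_I(y)=\{y\}$, and
$$\Pi(x,y)=\bigcup_{z\in I}\Pi_I(z),\qquad \Pi(x,x)=\{x\}.$$
\end{definition}

In the rest of this section, distances between anchors, and diameters and
neighborhoods of sets of anchors, are measured in $X$.

\begin{lemma}\label{path}
Let $I=[x,y]$ be a chord.

\smallskip\noindent
{\rm (a)} Every $z\in I$ has a neighborhood $U$ in $I$ such that
$\bigcup_{z'\in U}\Pi_I(z')$ has diameter at most $2D(2)$.

\smallskip\noindent
{\rm (b)} Let $J\subset I$ be an anchored arc, and suppose that
$\rho_I(p)\leq M|J|$ for some $p\in J$. Then every anchor of $J$ lies within
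$D(M+2)$ of $\Pi(x,y)$.
\end{lemma}

\begin{proof}
(a) Let $z$ be an interior point. For $z'$ close to $z$, the arc
$I(z',\rho_I(z')/2)$ lies in the anchored arc $I(z,3\rho_I(z)/4)$ and has at
least half its length. So Lemma \ref{close} gives the claim. Now let $z=x$.
For $z'\neq x$ close to $x$, the arc $I(z',|xz'|)$ has $x$ as an anchor, by
Lemma \ref{descent}(b). Hence $\rho_I(z')=|xz'|$, and $\Pi_I(z')$ lies within
$D(2)$ of $x$. The case $z=y$ is symmetric.

(b) The midpoint $q$ of $J$ satisfies $|J|/2\leq\rho_I(q)\leq(M+1)|J|$. Thus
one of the arcs $J$ and $I(q,\rho_I(q)/2)$ contains the other, and their
lengths differ by a factor of at most $M+2$. Apply Lemma \ref{close}.
\end{proof}

\begin{lemma}\label{thin}
There is $h\geq0$ such that, for all $x,y,u\in V$, the set $\Pi(x,y)$ lies in
the $h$-neighborhood of $\Pi(x,u)\cup\Pi(u,y)$.
\end{lemma}

\begin{proof}
We may assume that $x,y,u$ are distinct. Let $I_1=[x,y]$, $I_2=[x,u]$ and
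$I_3=[u,y]$, let $m$ be the common point of these three chords, and write
$\rho_i=\rho_{I_i}$. If $0<s<\min\{\rho_2(m),\rho_3(m)\}$, then $I_2(m,s)$
and $I_3(m,s)$ are anchored sides of a tripod whose third side is $I_1(m,s)$.
So Lemma \ref{tripod} gives
\begin{equation}\label{median}
\theta\,\min\{\rho_2(m),\rho_3(m)\}\ \leq\ \rho_1(m).
\end{equation}

Let $b\in\Pi_{I_1}(z)$. We may assume that $z\neq x,y$ and, exchanging $x$
and $y$ if necessary, that $z\in[x,m]$. Put $r=\rho_1(z)$. For $s\leq|zm|$,
the arcs $I_1(z,s)$ and $I_2(z,s)$ coincide whenever one of them is defined.
So if $r<|zm|$, then $\rho_2(z)=r$ and $b\in\Pi(x,u)$.

Assume now that $|zm|\leq r$. Then $\rho_1(m)\leq2r$, and by \eqref{median}
one of $\rho_2(m)$, $\rho_3(m)$ is at most $Mr$, where $M=2/\theta\geq2$. Let
$J$ be the half of $I_1(z,r/2)$ which lies in $[x,z]$. It is an anchored
subarc of $I_2$ of length $r/2$, and its anchors lie within $D(2)$ of $b$.

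\smallskip\noindent
\emph{Case 1: $\rho_2(m)\leq Mr$.} Then $\rho_2(z)\leq(M+1)r=(2M+2)|J|$. By
Lemma \ref{path}(b), the anchors of $J$ lie within $D(2M+4)$ of $\Pi(x,u)$.

\smallskip\noindent
\emph{Case 2: $\rho_2(m)>Mr$.} Then the arc $K=I_2(m,2r)$ is defined and
anchored. It contains $J$, and it contains the subarc $J'=K\cap[m,u]$ of
$I_3$, which has length $2r$. By Lemma \ref{close}, the anchors of $J$ lie
within $D(8)+D(2)$ of those of $J'$. We have $m\in J'$ and
$\rho_3(m)\leq Mr\leq M|J'|$. By Lemma \ref{path}(b), the anchors of $J'$ lie
within $D(M+2)$ of $\Pi(u,y)$.
\end{proof}

\begin{proposition}\label{hyperbolic}
The graph $X$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $\mathcal L(x,y)$ be the subgraph spanned by the vertices within $2D(2)$
of $\Pi(x,y)$. The segment $[x,y]$ is connected and compact, so by Lemma
\ref{path}(a) this subgraph is connected and has finite diameter. We have
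$\mathcal L(gx,gy)=g\mathcal L(x,y)$ for $g\in G$, and $X$ has finitely many
orbits of edges. Hence the diameter is uniformly bounded when $d(x,y)\leq1$.
By Lemma \ref{thin}, Theorem \ref{graphs}(a) applies.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Proposition \ref{step}]
The group $G$ acts on the connected graph $X$ with finitely many orbits of
edges. By Propositions \ref{fine} and \ref{hyperbolic}, the edge stabilizers
are trivial and $X$ is fine and hyperbolic. By (T2) and (T3), the vertex
stabilizers are infinite and finitely generated. Now apply Theorem
\ref{groups}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (2) for all $n\geq0$, by induction on $n$. If $n=0$, then $G=\Z$ is
hyperbolic and $\mathcal H_\alpha$ is empty. If $n\geq1$ and $F$ has
polynomial growth, as it does when $n=1$, then $\mathcal H_\alpha=(G)$. The
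coned-off graph is then bounded, and it is fine because only one vertex has
infinite valence.

In the remaining case let $T$ be given by Theorem \ref{tree}. For $b\in V$,
let $\beta_b\in\Aut(F_b)$ be conjugation by the element $s_b\in Ft^m$ of
(T3), so that $G_b$ is the mapping torus group of $\beta_b$. For $w\in F_b$,
the element $\beta_b^k(w)$ is conjugate in $F$ to $\alpha^{mk}(w)$. The
finitely generated subgroup $F_b$ is undistorted in $F$, so cyclically
reduced lengths in $F_b$ and in $F$ are comparable. Applying $\alpha$ changes
such lengths by a bounded factor. Hence $w$ grows polynomially under
$\beta_b$ if and only if it does so under $\alpha$.

If $w\in F$ grows polynomially, then $\|w\|_T=0$, because
$\lambda^k\|w\|_T=\|\alpha^k(w)\|_T$ is at most a constant times the
cyclically reduced length of $\alpha^k(w)$. If also $w\neq1$, then $w$ fixes
exactly one point of $T$. The product of two elliptic isometries with
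disjoint fixed sets has positive translation length. So a non-trivial
subgroup of polynomial growth fixes exactly one point, and this point is in
$V$ by (T1). We conclude that
\begin{equation}\label{recursion}
\mathcal M(\alpha)=\bigsqcup_{b\in V}\mathcal M(\beta_b).
\end{equation}

The map which sends $H\in\mathcal M(\alpha)$ to its fixed point is
$G$-equivariant. Therefore $N_G(H)=N_{G_b}(H)$ for $H\in\mathcal M(\beta_b)$,
and two members of $\mathcal M(\beta_b)$ which are conjugate in $G$ are
conjugate in $G_b$. By the description in \S\ref{s:poly}, the family
$\mathcal H_\alpha$ is thus, up to conjugation of its members, the union of
the families $\mathcal H_{\beta_b}$, where $b$ runs through representatives
of $V/G$.

By Proposition \ref{step}, $G$ is strongly hyperbolic relative to the
corresponding groups $G_b$. Since $\rk F_b<n$, each $G_b$ is strongly
hyperbolic relative to $\mathcal H_{\beta_b}$ by induction. Theorem
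\ref{groups}(b) now gives (2).

\smallskip

To prove (1), write $\mathcal H_\alpha=(P_1,\dots,P_q)$, where
$P_j=H_j\rtimes\langle t_j\rangle$ and $H_j\in\mathcal H(\alpha)$. The Cayley
graph of $P_j$ with respect to $Y_j=H_j\cup\{t_j\}$ is quasi-isometric to
$P_j/H_j\cong\Z$, so it is hyperbolic. Let $S$ be a finite generating set of
$G$. By (2) and Lemma \ref{induced}, the Cayley graph $\Gamma$ of $G$ with
respect to $S\sqcup Y_1\sqcup\dots\sqcup Y_q$ is hyperbolic. Every member of
$\mathcal H(\alpha)$ is conjugate in $G$ to one of $H_1,\dots,H_q$, and so is
bounded in $\Gamma$. Conversely, all but finitely many of the generators
defining $\Gamma$ lie in members of $\mathcal H(\alpha)$. Hence $\Gamma$ is
quasi-isometric to the Cayley graph $\Gamma_S(G)$ coned off along
$\mathcal H(\alpha)$, and the latter is hyperbolic.
\end{proof}

\end{document}
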